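\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amscd}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\sha}{\mbox{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont Sh}}
\newcommand{\Zt}{\mathbf{Z}/2\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\cores}{\mathrm{cor}}
\newcommand{\sect}[1]{\par\bigskip\textbf{#1}\par\nobreak\medskip}
\newcommand{\stat}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf A short proof of the explicit Brauer--Manin criterion}
\smallskip
\centerline{\bf for maximal tori in classical groups}
\bigskip\bigskip

\centerline{\bf Introduction}
\bigskip

Let $K$ be a global field of characteristic $\neq 2$. To embed a given torus as a maximal torus of a classical group over $K$, one has to embed an \'etale algebra with involution $(E,\sigma)$ in a central simple algebra with involution $(A,\tau)$. The local--global principle for this problem was studied by Prasad and Rapinchuk [PR 10], Bayer--Fluckiger [B 14] and Lee [Lee 14]. Assuming that oriented embeddings exist over all completions, Bayer--Fluckiger, Lee and Parimala construct a homomorphism $f:\sha(E,\sigma)\to\Zt$. Their main theorem ([BLP 14], Theorem 5.5.1) is that the vanishing of $f$ decides the existence of a global embedding. The sequel [BLP 22] simplifies the description of $\sha(E,\sigma)$, but deduces the criterion from the original theorem. A related approach goes through Borovoi's results on homogeneous spaces and Poitou--Tate duality (see [Lee 14], [BLP 15]).

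\medskip
This note gives a short proof of the criterion (Theorem 3.2.1). We encode $\tau$ and its orientation in one global cohomology class $\eta$, \emph{before} making any local choice. Embedding $(E,\sigma)$ then means lifting $\eta$ to a fixed torus. The local lifts satisfy the product formula automatically, and $f$ is a partial sum of the local invariants of one Brauer class $\partial\eta$. The only computation is that of $\partial$ on the torus, which is done by lifting the squaring map to the spin group. The criterion follows by duality of vector spaces over $\Zt$.

\medskip
Several parts of the original proof are no longer needed: the generalized Pfaffian, the results of [BCM 03] on Clifford algebras, improper similitudes over local fields, the three separate constructions of local embedding data, the induction on graphs, and the reduction of odd degree to even degree. The arithmetic input is class field theory and the classical Hasse principles of Landherr, Kneser and Harder, stated in 1.3. These replace the Lewis--Tignol classification of involutions used in [BLP 14]. No result of [BLP 14] is used.

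\medskip
The statement needs one correction. We prove that $f=0$ if and only if there is a global embedding \emph{with the prescribed orientation}. This strengthens the implication ``$f=0$ gives an embedding'' of [BLP 14]. The converse is printed there, and in [BLP 22], for embeddings of arbitrary orientation, and in that generality it is false (see 4.2). The difference concerns only orthogonal involutions on non--split algebras of degree divisible by $4$. In all other cases we prove the printed statement, and in the remaining case we compute exactly how it fails (see 4.1).

\medskip
The following ideas are borrowed. The link between oriented embeddings and reductions of torsors to a maximal torus is found, for general reductive groups, in Gille and Lee [GL 23]. The use of $\partial$ to classify forms is Kneser's [K 69]. The orthogonal case of Lemma 2.2.1 is a form of the formula of Brusamarello, Chuard--Koulmann and Morales [BCM 03], which we prove directly. Our description of $\sha(E,\sigma)$ is that of [B 20] and [BLP 22], and changing two local symbols at a time is the device of [B 14] and [BLP 14].

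\medskip
In \S 1 we recall the definitions. The proof occupies \S 2 and \S 3. It does not depend on \S 4, which discusses the orientation.

\sect{\S 1. Definitions, notation and classical results}

\sect{1.1. Embeddings and their parameters}

Let $\Omega_K$ be the set of places of $K$. The letter $k$ stands for $K$ or a completion $K_v$, and $\bar k$ for a separable closure of $k$. If $B$ is a $K$--algebra, we write $B_k=B\otimes_Kk$, $B_{\bar k}=B\otimes_K\bar k$ and $B^v=B_{K_v}$.

Let $A$ be a central simple algebra of degree $n$ over a field $L$, with an involution $\tau$ such that $L^\tau=K$. Let $E$ be an \'etale $L$--algebra of rank $n$, with an involution $\sigma$ that agrees with $\tau$ on $L$. We require $F=E^\sigma$ to have dimension $n$ over $K$ if $L\neq K$, and $[\frac{n+1}{2}]$ if $L=K$. An \emph{embedding} is an injective homomorphism of $L$--algebras respecting the involutions.

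Suppose that $(E^v,\sigma)$ embeds in $(A^v,\tau)$ for every $v$. As in [BLP 14], we may then regard $E$ as a subalgebra of $A$, and fix an involution $\theta$ of $A$ that extends $\sigma$ and has the same type as $\tau$ (use the Brauer--Hasse--Noether theorem and [PR 10], Propositions 2.6 and 3.1). For a $\theta$--symmetric unit $a$, put $\theta_a=\theta\circ\Int(a)$. We have $\tau=\theta_s$ for a $\theta$--symmetric $s\in A^\times$, unique up to $K^\times$ ([KMRT 98], (2.7) and (2.18)).

An element $a\in F_k^\times$ is a \emph{parameter} if there is $\alpha\in A_k^\times$ such that $\Int(\alpha):(A_k,\theta_a)\to(A_k,\tau)$ is an isomorphism, that is,
\begin{equation}\label{par}
\theta(\alpha)\,s\,\alpha=\lambda a\quad\text{for some }\lambda\in k^\times .
\end{equation}
The restriction of $\Int(\alpha)$ to $E_k$ is then an embedding. All embeddings arise in this way (cf. [PR 10], Theorem 3.2). Indeed, an embedding is the restriction of some $\Int(\alpha)$, by the Skolem--Noether theorem for maximal \'etale subalgebras. The element $\theta(\alpha)s\alpha$ is then symmetric and commutes with $E_k$, so it lies in $F_k^\times$.

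Suppose that $\tau$ is orthogonal and $n$ is even. Let $\Delta(E)$ be the discriminant algebra of $E$, and $Z(A,\tau)$ the center of the Clifford algebra. We write $c(\alpha)$ for the map induced by $\Int(\alpha)$ on such centers. The data of the problem include two $K$--isomorphisms $u:\Delta(E)\to Z(A,\theta)$ and $\nu:\Delta(E)\to Z(A,\tau)$, called \emph{orientations}. The embedding given by (\ref{par}) is \emph{oriented} with respect to $\nu$, and $a$ is an \emph{oriented parameter}, if
\begin{equation}\label{ori}
c(\alpha y)\circ u=\nu,\quad\text{where } y\in E_{\bar k}^\times \text{ and } \sigma(y)\,a\,y=1 .
\end{equation}
This is Definition 2.6.1 of [BLP 14], where $c(y)\circ u$ is called $u_a$. For an isometry $g$ of $\theta$, the map $c(g)$ is the identity if and only if $\Nrd(g)=1$ ([KMRT 98], (13.2)). In particular the choice of $y$ does not matter. If $n$ is odd or $\tau$ is not orthogonal, all embeddings and parameters count as oriented.

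\sect{1.2. The obstruction}

Write $F=\prod_{i\in I}F_i$ as a product of fields, and $E=\prod_{i\in I}E_i$ accordingly. If $\tau$ is orthogonal and $n$ is odd, there is exactly one factor with $E_i=F_i=K$, and for it we put $d_i=1$. Every other factor has the form $E_i=F_i[X]/(X^2-d_i)$ with $d_i\in F_i^\times$. Put $d=(d_i)$ and $D=\Nm_{F/K}(d)$.

By a place of $F$ we mean a place $w$ of one of the $F_i$. It is \emph{non--split} if $d_i$ is not a square at $w$. Hilbert symbols and local invariants of Brauer classes of order at most $2$ are written in $\Zt$. For $a\in(F^v)^\times$, put
$$h_v(a)=\mathrm{inv}_v\,\cores_{F^v/K_v}(a,d)=\sum_{w|v}(a,d)_w .$$
Only non--split places contribute to this sum. For $\lambda\in K_v^\times$, the projection formula gives $h_v(\lambda)=(\lambda,D)_v$.

Let $I_v$ be the set of $i\in I$ such that $F_i$ has a non--split place above $v$. Put
$$S=\{x\in(\Zt)^I \mid x \text{ is constant on every } I_v\},\qquad \sha(E,\sigma)=S/\langle(1,\dots,1)\rangle .$$
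This is the group of [BLP 14], \S 4. In the notation used there, $i\in I_v$ means $v\notin\Sigma_i$, and $I_v$ is empty if $v\in\Sigma(L/K)$. For $x\in S$, let $x(v)$ be the value of $x$ on $I_v$, with $x(v)=0$ if $I_v$ is empty.

Let $\tau$ be orthogonal or unitary. A \emph{local embedding datum} is a family $(a)=(a^v)$ of oriented parameters $a^v\in(F^v)^\times$ such that the $h_v(a^v)$ are almost all zero and have sum zero. This includes all the families used to define $f$ in [BLP 14], 5.4. Such a datum gives the homomorphism $f_{(a)}:\sha(E,\sigma)\to\Zt$,
\begin{equation}\label{deff}
f_{(a)}(x)=\sum_{v}\sum_{i\in I}x_i\,\mathrm{inv}_v\,\cores_{F_i^v/K_v}(a_i^v,d_i)=\sum_v x(v)\,h_v(a^v).
\end{equation}
In [BLP 14] the sum is over the $i$ with $x_i=0$. The value is the same, since the sum over all $i$ is zero.

\sect{1.3. Classical results}

Besides the theorems of Brauer--Hasse--Noether and Chebotarev, we use the following three results.

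\stat{Theorem 1.3.1.} {\it Let $M$ be a global field of characteristic $\neq2$, and let $\delta\in M^\times$. A family $(\varepsilon_w)$ in $\Zt$, indexed by the places of $M$, equals $((b,\delta)_w)$ for some $b\in M^\times$ if and only if it has finite support, has sum zero, and vanishes wherever $\delta$ is a local square.}

\medskip
This is Hilbert reciprocity and its converse; see [O 63], 71:18 and 71:19.

\stat{Theorem 1.3.2} (Kneser, Harder){\bf .} {\it If $\widetilde G$ is a semisimple simply connected $K$--group of classical type, then $H^1(K,\widetilde G)\to\prod_{v\ \mathrm{real}}H^1(K_v,\widetilde G)$ is injective.}

\medskip
See [K 69] or [PlR 94], Theorem 6.6, for number fields, and [H 75] for function fields.

\stat{Theorem 1.3.3} (Landherr){\bf .} {\it Let $\theta$ be unitary, and let $s_1,s_2\in A^\times$ be $\theta$--symmetric. Suppose that $\Nrd(s_1)/\Nrd(s_2)\in\Nm_{L/K}(L^\times)$, and that the equation $\theta(\alpha)s_1\alpha=s_2$ has a solution in $A^v$ for every real $v$. Then it has a solution in $A$.}

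\medskip
This is the classification of hermitian forms by rank, determinant and signatures; see [Sch 85], Chapter 10, \S 6.

\sect{\S 2. The class of an oriented involution}

We attach a cohomology class to $(\tau,\nu)$, and then a Brauer class to this cohomology class.

Let $E'$ and $F'$ be obtained from $E$ and $F$ by removing the factor $E_i=F_i=K$ if there is one. Their units are viewed as units of $E$ with coordinate $1$ in that factor. Let $G$ be the $K$--group defined in $A$ by $\theta(g)g=1$, together with $\Nrd(g)=1$ in the orthogonal case. It contains the torus $T$ defined in $E'$ by $\sigma(t)t=1$.

For $a\in(F'_k)^\times$, let $Y_a=\{y\in (E'_{\bar k})^\times\mid\sigma(y)ay=1\}$. Any $y\in Y_a$ gives a Galois cocycle $\gamma\mapsto y^{-1}\gamma(y)$ with values in $T$. By Hilbert 90, this identifies $(F'_k)^\times/\Nm_{E'/F'}((E'_k)^\times)$ with $H^1(k,T)$. Let $j(a)$ be the image of $a$ in $H^1(k,G)$.

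\sect{2.1. Embeddings as lifts}

Over $\bar k$, the solutions of $\theta(p)sp=1$ form one coset of the isometry group of $\theta$. In the unitary and symplectic cases, let $P$ be this coset. In the orthogonal case it is the union of two cosets of $G(\bar k)$, and we let $P$ be one of them, as follows.

\smallskip
$\bullet$ If $n$ is even, $P$ is given by the condition $c(p)\circ u=\nu$.

$\bullet$ If $n$ is odd, replace $s$ by $\Nrd(s)s$, so that $\Nrd(s)=z^2$ for some fixed $z\in K^\times$. Then $P$ is given by the condition $z\,\Nrd(p)=1$.

\smallskip
\noindent
These conditions are defined over $K$, so $P$ is a $G$--torsor over $K$. Let $\eta\in H^1(K,G)$ be its class. Its image $\eta_k$ in $H^1(k,G)$, written $\eta_v$ for $k=K_v$, consists of the cocycles $p^{-1}\gamma(p)$ with $p\in P(\bar k)$.

\stat{Proposition 2.1.1.} {\it {\rm (i)} If $a\in(F'_k)^\times$ and $j(a)=\eta_k$, then $a$ is an oriented parameter.

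{\rm (ii)} Every oriented parameter over $k$ can be multiplied by an element of $k^\times$ so as to become an element $a\in(F'_k)^\times$ with $j(a)=\eta_k$.}

\stat{Proof.} (i) Take $y\in Y_a$ and $p\in P(\bar k)$ with the same cocycle. Then $\alpha=py^{-1}$ is Galois invariant, so $\alpha\in A_k^\times$. We have $\theta(\alpha)s\alpha=\sigma(y)^{-1}y^{-1}=a$, which is (\ref{par}). In the even orthogonal case, (\ref{ori}) holds because $\alpha y=p$.

(ii) Let $a$ and $\alpha$ be as in (\ref{par}). Multiplying $a$ by a scalar multiplies $y$ by a scalar, so it preserves (\ref{ori}). We first arrange that $a\in(F'_k)^\times$ and $\lambda=1$. If $F'=F$, replace $a$ by $\lambda a$. In the odd orthogonal case, scale $a$ so that its coordinate in the removed factor is $1$. Reduced norms in (\ref{par}) then give $z^2\Nrd(\alpha)^2=\lambda^n\Nm_{F'/K}(a)^2$. Hence $\lambda$ is a square in $k$, and we divide $\alpha$ by a square root of $\lambda$.

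Now take $y\in Y_a$ and put $p=\alpha y$. Then $\theta(p)sp=1$. Moreover $p\in P(\bar k)$: in the even orthogonal case this is (\ref{ori}), and in the odd orthogonal case it holds after changing the sign of $\alpha$ if necessary. Since $p$ and $y$ have the same cocycle, $j(a)=\eta_k$.

\sect{2.2. The Brauer invariant}

In 2.2 and 2.3, $\tau$ is orthogonal or unitary. We define $\partial:H^1(k,G)\to\Br_2(k)$, and write $\partial_v\xi$ for the invariant of $\partial\xi$ at $v$.

In the orthogonal case, $\partial$ is the connecting map of
$$1\to\mu_2\to\Spin(A,\theta)\to G\to1 .$$
In the unitary case, write $L=K(\sqrt\delta)$. The set $H^1(k,G)$ consists of the classes $[s_1]$ of symmetric units modulo $s_1\sim\theta(\alpha)s_1\alpha$ ([KMRT 98], \S 29), with $\eta=[s]$ and $j(a)=[a]$. We put $\partial[s_1]=(\Nrd(s_1),\delta)$.

\stat{Lemma 2.2.1.} {\it For all $v\in\Omega_K$ and $a\in(F'^v)^\times$, we have $\partial_v\,j(a)=h_v(a)$.}

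\stat{Proof.} In the unitary case $E=F\otimes_KL$, so we may take $d=\delta$. Then $\partial j(a)=(\Nm_{F/K}(a),\delta)=\cores(a,d)$ by the projection formula.

Let $\tau$ be orthogonal and $k=K_v$. Let $\widetilde T$ be the preimage of $T$ in $\Spin(A,\theta)$. It is commutative, because the commutator map $T\times T\to\mu_2$ has connected source. For $t\in T(\bar k)$ with lifts $\pm\tilde t$, put $\psi(t)=\tilde t^{\,2}$. This is a Galois equivariant homomorphism. We claim that the following diagram with exact rows commutes, the upward arrows being inclusions:
$$\begin{CD}
1@>>>(F'_{\bar k})^\times@>>>(E'_{\bar k})^\times@>{y\mapsto y/\sigma(y)}>>T(\bar k)@>>>1\\
@.@AAA@AAA@|\\
1@>>>\mu_2(F'_{\bar k})@>>>T(\bar k)@>{t\mapsto t^2}>>T(\bar k)@>>>1\\
@.@VV{\Nm_{F'/K}}V@VV{\psi}V@|\\
1@>>>\mu_2@>>>\widetilde T(\bar k)@>>>T(\bar k)@>>>1.
\end{CD}$$
Only the lower left square needs an argument. Write $A_{\bar k}=\mathrm{End}(V)$, with $\theta$ adjoint to a quadratic form on $V$. The space $V$ is free of rank one over $E_{\bar k}$. Let $t\in\mu_2(F'_{\bar k})$ have $m$ coordinates equal to $-1$. Then $t$ acts as $-1$ on a non--degenerate subspace of dimension $2m$, and as $1$ on its orthogonal complement. If $e_1,\dots,e_{2m}$ is an orthonormal basis of this subspace, then $\tilde t=\pm e_1\cdots e_{2m}$ in the Clifford algebra. Hence
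$$\psi(t)=(-1)^{m(2m-1)}=(-1)^m=\Nm_{F'/K}(t),$$
which proves the claim.

The top row is a product over the places $w|v$ of $F'$, and its connecting map $H^1(k,T)\to\Br(F'^v)$ is injective by Hilbert 90 (as in [BT 20], Lemma 5.3). Thus the $w$--component of the image of $a$ has order at most $2$, and vanishes exactly when $a$ is a norm at $w$. So this image is $(a,d)$. The connecting map of the middle row, with values in $\Br_2(F'^v)\subset\Br(F'^v)$, therefore also sends $a$ to $(a,d)$. The norm induces the corestriction, so the connecting map $\partial\circ j$ of the bottom row sends $a$ to $\cores(a,d)$.

\sect{2.3. Recognizing a global class}

\stat{Lemma 2.3.1.} {\it Let $\xi_1,\xi_2\in H^1(K,G)$. If $\partial_v\xi_1=\partial_v\xi_2$ for all $v$, and if $\xi_1$ and $\xi_2$ agree at the real places, then $\xi_1=\xi_2$.}

\stat{Proof.} By the Brauer--Hasse--Noether theorem, $\partial\xi_1=\partial\xi_2$. The unitary case is now Theorem 1.3.3. Let $\tau$ be orthogonal. If $n=1$, then $G$ is trivial. If $n=2$, then $G=T$ and $F=K$, and $\partial$ is the injective map $a\mapsto(a,d)$ on $K^\times/\Nm_{E/K}(E^\times)$.

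Let $n\ge3$. Twisting by a cocycle in $\xi_2$ translates $\partial$ by a constant ([S 97], I.5.7), and turns $\Spin(A,\theta)$ into another semisimple simply connected group $\widetilde G$. It turns $\xi_1$ into a class $\xi\in H^1(K,\widetilde G/\mu_2)$ that is trivial at the real places and has $\partial\xi=0$. Lift $\xi$ to $\zeta\in H^1(K,\widetilde G)$. At each real place, $\zeta$ comes from an element of $H^1(K_v,\mu_2)=\{\pm1\}$. Choose $\lambda\in K^\times$ with these signs, and view it in $H^1(K,\mu_2)$. Then $\lambda\cdot\zeta$ is a lift of $\xi$ that is trivial at the real places. By Theorem 1.3.2 it is trivial, and so is $\xi$.

\sect{\S 3. The Hasse principle}

Throughout this section we assume that an oriented embedding $(E^v,\sigma)\to(A^v,\tau)$ exists for every $v$. By Proposition 2.1.1, we can fix elements
$$a_0^v\in(F'^v)^\times\quad\text{with}\quad j(a_0^v)=\eta_v .$$

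\sect{3.1. A formula for the Brauer--Manin map}

Let $\tau$ be orthogonal or unitary, and put $\beta_v=\partial_v\eta$. These are the invariants of a global Brauer class, so they are almost all zero and have sum zero. Note also that Hilbert reciprocity in the fields $F_i$ gives
\begin{equation}\label{rec}
\sum_v x(v)\,h_v(b)=\sum_{i\in I}x_i\sum_{w\in\Omega_{F_i}}(b_i,d_i)_w=0\qquad(b\in F^\times,\ x\in S).
\end{equation}

\stat{Proposition 3.1.1.} {\it Local embedding data exist. For each of them, $f_{(a)}$ is equal to the map}
$$f(x)=\sum_v x(v)\,\beta_v .$$

\stat{Proof.} By Lemma 2.2.1 we have $h_v(a_0^v)=\beta_v$, so $(a_0^v)$ is a local embedding datum. Let $(a^v)$ be any datum. By Proposition 2.1.1 there are $\lambda_v\in K_v^\times$ with $j(\lambda_va^v)=\eta_v$, and therefore
$$\beta_v=h_v(a^v)+(\lambda_v,D)_v .$$
It follows that the symbols $(\lambda_v,D)_v$ are almost all zero and have sum zero. Theorem 1.3.1 gives $\lambda\in K^\times$ such that $(\lambda_v,D)_v=(\lambda,D)_v=h_v(\lambda)$ for all $v$. By (\ref{deff}) and (\ref{rec}), $f(x)-f_{(a)}(x)=\sum_vx(v)h_v(\lambda)=0$.

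\sect{3.2. The main theorem}

\stat{Theorem 3.2.1.} {\it Assume that $(E^v,\sigma)$ has an oriented embedding in $(A^v,\tau)$ for every $v\in\Omega_K$.

{\rm (i)} If $\tau$ is orthogonal or unitary, then $(E,\sigma)$ has an oriented embedding in $(A,\tau)$ if and only if $f=0$.

{\rm (ii)} If $\tau$ is symplectic, there is no obstruction: $(E,\sigma)$ embeds in $(A,\tau)$.}

\stat{Proof.} (i) An oriented parameter $b\in F^\times$ gives the local embedding datum $a^v=b$. Then $f=0$, by Proposition 3.1.1 and (\ref{rec}).

Conversely, suppose that $f=0$. Call a family $(\varepsilon_w)$ in $\Zt$, indexed by the places of $F$, \emph{admissible} if

\smallskip
(a) its support is finite and consists of non--split places;

(b) $\sum_{w|v}\varepsilon_w=\beta_v$ for every $v$;

(c) $\varepsilon_w=(a_0^v,d)_w$ whenever $w$ lies above a real place $v$.

\smallskip
\noindent
Such a family exists: for $w|v$, take $\varepsilon_w=(a_0^v,d)_w$ if $v$ is real or $\beta_v\neq0$, and $\varepsilon_w=0$ otherwise. Define its \emph{defect} $\kappa\in(\Zt)^I$ by $\kappa_i=\sum_{w\in\Omega_{F_i}}\varepsilon_w$. For $x\in S$, conditions (a) and (b) give
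$$\sum_{i}x_i\kappa_i=\sum_vx(v)\beta_v=f(x)=0 .$$
Thus $\kappa\in S^\perp$ for the standard pairing on $(\Zt)^I$.

Let $(\mathbf e_i)$ be the standard basis of $(\Zt)^I$. Let $W$ be the span of the vectors $\mathbf e_i+\mathbf e_{i'}$, where $i\ne i'$ both lie in $I_v$ for some \emph{finite} place $v$. The set $I_v$ depends only on the decomposition group of $v$ in a finite Galois extension splitting $E$. For infinite $v$ this group is cyclic, so by Chebotarev's theorem $I_v$ also occurs at a finite place. Hence $S=W^\perp$, and so $\kappa\in S^\perp=W$.

Given a generator $\mathbf e_i+\mathbf e_{i'}$ of $W$, choose non--split places of $F_i$ and $F_{i'}$ above the same finite place of $K$. Adding $1$ to $\varepsilon$ at these two places preserves admissibility, and adds $\mathbf e_i+\mathbf e_{i'}$ to the defect. As $\kappa\in W$, there is therefore an admissible family of defect zero.

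Apply Theorem 1.3.1 to this family in each $F_i$. We obtain $b\in F'^\times$ with $(b,d)_w=\varepsilon_w$ for all $w$. By Lemma 2.2.1 and (b), $\partial_vj(b)=\partial_v\eta$ for all $v$. If $v$ is real, then (c) shows that $b/a_0^v$ is a norm from $E'^v$, so $j(b)$ and $\eta$ agree at $v$. Lemma 2.3.1 gives $j(b)=\eta$, and $b$ is an oriented parameter by Proposition 2.1.1.

\smallskip
(ii) By weak approximation, choose $b\in F^\times$ such that $b/a_0^v$ is a square in $F^v$ for every real $v$. Then $j(b)$ and $\eta$ agree at the real places. Here $G$ is semisimple and simply connected, so $j(b)=\eta$ by Theorem 1.3.2, and Proposition 2.1.1 applies.

\sect{\S 4. The role of the orientation}

Unless $\tau$ is orthogonal and $n$ is even, every embedding is oriented, and Theorem 3.2.1 is the statement printed in [BLP 14]. From now on, let $\tau$ be orthogonal and $n=2r$. Let $\nu'$ be the orientation other than $\nu$, and let $P'$ and $\eta'$ be the corresponding torsor and class. Every embedding is oriented with respect to $\nu$ or to $\nu'$. So Theorem 3.2.1, applied to both, decides whether any embedding exists. It remains to see what an embedding with orientation $\nu'$ says about the map $f$ attached to $\nu$.

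\sect{4.1. Reversing the orientation}

\stat{Lemma 4.1.1.} {\it We have $\partial\eta'=\partial\eta+[A]$ in $\Br_2(K)$.}

\stat{Proof.} Write $A_{\bar K}=\mathrm{End}(V)$, with $\theta$ adjoint to $q$. A Galois automorphism $\gamma$ acts on $\mathrm{End}(V)$ as conjugation by a $\gamma$--semilinear bijection $\rho_\gamma$ of $V$, which we scale so that $q\circ\rho_\gamma=\gamma\circ q$. Then $\rho_\gamma\rho_{\gamma'}=\omega_{\gamma,\gamma'}\rho_{\gamma\gamma'}$, where $\omega$ is a cocycle with values $\pm1$ that represents $[A]$. The maps $\rho_\gamma$ extend to the Clifford algebra of $q$, and induce the Galois action on $\Spin(A,\theta)$.

Take $p\in P(\bar K)$, and lift its cocycle to elements $g_\gamma$ of the spin group. Take $e\in V$ with $q(e)=1$, and let $R$ be the reflection along $e$. Then $pR\in P'(\bar K)$, and the cocycle of $pR$ lifts to $g'_\gamma=e\,g_\gamma\,\rho_\gamma(e)$. Since $e^2=\rho_\gamma(e)^2=1$, we get
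\begin{align*}
g'_\gamma\,\gamma(g'_{\gamma'})\,(g'_{\gamma\gamma'})^{-1}
&=e\,g_\gamma\,\gamma(g_{\gamma'})\cdot\rho_\gamma\rho_{\gamma'}(e)\cdot\rho_{\gamma\gamma'}(e)\cdot g_{\gamma\gamma'}^{-1}\,e\\
&=\omega_{\gamma,\gamma'}\;g_\gamma\,\gamma(g_{\gamma'})\,g_{\gamma\gamma'}^{-1},
\end{align*}
which is the assertion.

\stat{Proposition 4.1.2.} {\it Assume that local embeddings with orientation $\nu$ exist everywhere, and that there is a global embedding with orientation $\nu'$. Then
$$f(x)=\sum_{v:\ A^v\ \mathrm{is\ not\ split}}x(v).$$
This map is zero in each of the following cases:

{\rm (i)} $A$ is split;

{\rm (ii)} $\mathrm{disc}(A,\tau)$ is a non--square at every place where $A$ is not split;

{\rm (iii)} $r$ is odd.}

\stat{Proof.} Theorem 3.2.1 for $\nu'$ gives $\sum_vx(v)\,\partial_v\eta'=0$. The formula now follows from Lemma 4.1.1, and it settles case (i).

In case (ii), note that $\mathrm{disc}(A,\tau)=\mathrm{disc}(E)=D$ modulo squares, because $\Delta(E)\simeq Z(A,\tau)$. Theorem 1.3.1 gives $\lambda\in K^\times$ with $\mathrm{inv}_v[A]=(\lambda,D)_v=h_v(\lambda)$ for all $v$, and $f=0$ by (\ref{rec}).

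In case (iii), some $F_i$ has odd degree. Let $A^v$ be non--split, and choose a place $w|v$ of $F_i$ of odd local degree. The completion of $F_i$ at $w$ does not split $A^v$, whereas every factor of $E^v$ does. Hence $w$ is non--split, and $x(v)=x_i$. The number of such $v$ is even, so $f(x)=0$.

\medskip
In these three cases, which are those of [BLP 14], Corollary 6.1.2, an embedding of either orientation therefore forces $f=0$, and the printed statement holds.

\sect{4.2. An example}

We show that in general a global embedding does not force $f=0$. Let $K=\Q$, $M=\Q(\sqrt{13},\sqrt{17})$ and $E=M\times M$. Let $\sigma$ be the involution with fixed algebra $F_1\times F_2=\Q(\sqrt{13})\times\Q(\sqrt{17})$. Only $13$ and $17$ ramify in $M$, and each is a square modulo the other. So all local degrees of $M$ are at most $2$. Consequently $1\in I_v$ if and only if $13$ is a square in $\Q_v$ and $17$ is not, and $2\in I_v$ if and only if $17$ is a square and $13$ is not. No $I_v$ has two elements, so $S=(\Zt)^2$. We have $I_v=\{1\}$ for $v=3$, and $I_v=\{2\}$ for $v=2$.

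Let $H$ be the quaternion algebra ramified exactly at $2$ and $3$, and let $A=M_4(H)$. The field $M$ has local degree $2$ at both primes, so it splits $A$. By [PR 10], Propositions 2.6 and 3.1, we may view $E$ in $A$ and extend $\sigma$ to an orthogonal involution $\theta$. Take $\tau=\theta$, $s=1$, and let $\nu$ be the orientation other than $u$. The inclusion is a global embedding $(E,\sigma)\to(A,\tau)$, with orientation $\nu'=u$. The class $\eta'$ is trivial, so $\partial\eta=[A]$.

Embeddings with orientation $\nu$ exist at all places. If $v\neq2,3$, then $A^v$ is split, and we conjugate the inclusion by a reflection. If $v=2$ or $3$, then $I_v$ is not empty, so there is $a^v$ with $h_v(a^v)=1=\partial_v\eta$. Over $\Q_v$ the map $\partial$ is injective. This follows by twisting, since $H^1$ of a semisimple simply connected group over a $p$--adic field is trivial ([PlR 94], Theorem 6.4). Hence $j(a^v)=\eta_v$, and $a^v$ is an oriented parameter.

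Thus the hypothesis of [BLP 14], Theorem 5.5.1 holds for $\nu$, and a global embedding exists. However, Proposition 4.1.2 gives $f(x)=1$ for $x=(1,0)$.

\sect{Bibliography}

{\parindent=0pt\parskip=\medskipamount

[B 14] E. Bayer--Fluckiger, Embeddings of maximal tori in orthogonal groups, {\it Ann. Inst. Fourier} {\bf 64} (2014); arXiv:1305.3411.

[B 20] E. Bayer--Fluckiger, Isometries of lattices and Hasse principles, arXiv:2001.07094.

[BLP 14] E. Bayer--Fluckiger, T-Y. Lee and R. Parimala, Embeddings of maximal tori in classical groups and explicit Brauer--Manin obstruction, arXiv:1410.5067 (2014); {\it J. Eur. Math. Soc.} {\bf 20} (2018), 137--163. We use the numbering of the preprint; the main theorem is Theorem 4.6.1 in the journal.

[BLP 15] E. Bayer--Fluckiger, T-Y. Lee and R. Parimala, Embedding functor for classical groups and Brauer--Manin obstruction, {\it Pacific J. Math.} {\bf 279} (2015), 87--100.

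[BLP 22] E. Bayer--Fluckiger, T-Y. Lee and R. Parimala, Embeddings of maximal tori in classical groups, odd degree descent and Hasse principles, {\it La Matematica} (2022); arXiv:2109.12532.

[BT 20] E. Bayer--Fluckiger and L. Taelman, Automorphisms of even unimodular lattices and equivariant Witt groups, {\it J. Eur. Math. Soc.} {\bf 22} (2020); arXiv:1708.05540.

[BCM 03] R. Brusamarello, P. Chuard--Koulmann and J. Morales, Orthogonal groups containing a given maximal torus, {\it J. Algebra} {\bf 266} (2003), 87--101.

[GL 23] P. Gille and T-Y. Lee, Oriented embedding functors of tori as homogeneous spaces, arXiv:2307.16475.

[H 75] G. Harder, \"Uber die Galoiskohomologie halbeinfacher algebraischer Gruppen III, {\it J. reine angew. Math.} {\bf 274/275} (1975), 125--138.

[K 69] M. Kneser, {\it Lectures on Galois cohomology of classical groups}, Tata Institute of Fundamental Research, Bombay, 1969.

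[KMRT 98] M. Knus, A. Merkurjev, M. Rost and J-P. Tignol, {\it The Book of Involutions}, AMS Colloquium Publications {\bf 44}, 1998.

[Lee 14] T-Y. Lee, Embedding functors and their arithmetic properties, {\it Comment. Math. Helv.} {\bf 89} (2014), 671--717.

[O 63] O. T. O'Meara, {\it Introduction to quadratic forms}, Springer, 1963.

[PlR 94] V. Platonov and A. Rapinchuk, {\it Algebraic groups and number theory}, Academic Press, 1994.

[PR 10] G. Prasad and A. S. Rapinchuk, Local--global principles for embedding of fields with involution into simple algebras with involution, {\it Comment. Math. Helv.} {\bf 85} (2010), 583--645.

[Sch 85] W. Scharlau, {\it Quadratic and hermitian forms}, Springer, 1985.

[S 97] J-P. Serre, {\it Galois cohomology}, Springer, 1997.

}

\end{document}
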